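# Domain growth in fluids: a fourth, interface-controlled regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Langevin fluid model of Farrell and Valls has a growth regime besides the diffusive, viscous and inertial ones. In two dimensions, without noise and for all viscosities and couplings, we prove that large dilute droplets ripen at a rate set by an explicit interfacial resistance $r$. There are solutions whose mean radius follows $(\kappa t/2r)^{1/2}$, with $\kappa$ the surface tension, over any prescribed number of decades. Inertia is retained and no symmetry is assumed.

---

Late-stage phase separation in a binary fluid is usually described by a growth law $R(t)\sim t^\alpha$. Dimensional analysis gives $\alpha=1/3$, $1$ and $2/3$ for diffusive, viscous and inertial transport [1,2]. Lookman, Wu, Alexander and Chen [3] examined these regimes numerically within one model, that of Farrell and Valls [4]. Later simulations of other models supported the three-dimensional picture [5] and found that scaling can fail in two dimensions [6,7]. The rigorous results on growth rates that we know for fluids are one-sided, time-averaged bounds without inertia [9], based on the method of Kohn and Otto [8].

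In two dimensions the Farrell–Valls model also produced exponents near $1/2$, after off-critical quenches [10] and in noise-free viscous runs [3]. The theory invoked for this value [11] requires thermal noise. In this Letter we derive a $t^{1/2}$ law, with its amplitude, from the noise-free equations. The result bounds the growth from both sides at every time in the stated range.

The dimensionless equations of [3] are

$$\partial_t\phi+\lambda\nabla\cdot(\phi v)=\nabla^2\mu,\qquad \partial_tv+\lambda N(v)=\eta\nabla^2v+\sigma\nabla\nabla\cdot v-\lambda\phi\nabla\mu. \tag{1}$$

Here $\mu=W'(\phi)-\nabla^2\phi$, $W=(1-\phi^2)^2/4$ and $N(v)=\nabla\cdot(v\otimes v)+\nabla|v|^2/2$. The parameters $\eta,\lambda>0$ and $\sigma\ge0$ are arbitrary. The gradient-energy coefficient has been scaled to one. A flat interface has profile $\phi_0=\tanh(z/\sqrt2)$ and tension $\kappa=\int\phi_0'^2=2\sqrt2/3$.

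We first explain the mechanism heuristically. The velocity in (1) is not solenoidal, so fluid can enter an interface from both sides. In the frame of an interface moving at speed $U$, the flux $j=\phi_0(\lambda v-U)-\mu'$ is constant, and $(\eta+\sigma)v''=\lambda\phi_0\mu'$. Hence $\lambda v-U=jw$ and $\mu'=-jg$, where

$$\delta^2w''=-\phi_0g,\qquad g=1-\phi_0w,\qquad \delta=\sqrt{\eta+\sigma}/\lambda .$$

The bounded solution $w$ minimizes $\int(g^2+\delta^2w'^2)$. It is odd, and $g$ and $w'$ decay exponentially. Across the interface $\mu$ drops by $jr$, where

$$r=\int g\,dz=\int(g^2+\delta^2w'^2)\,dz. \tag{2}$$

For $\delta\gg1$, $r\simeq2\delta$. For $\delta=1$, $w=\phi_0$ and $r=3\kappa$ exactly.

In the bulk, $\phi\mu$ acts as a pressure. A droplet in a matrix with $\mu=\theta$ therefore has $\mu=\kappa/R-\theta$ inside, and $\dot R=(2\theta-\kappa/R)/r$. This exceeds the diffusive rate $\kappa/R^2$ once $R\gg r$. The ratio of kinetic to surface energy falls roughly as $1/R$, so inertia does not take over.

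To make this precise, let the droplet size be of order $1/\varepsilon$. Measure lengths in units of $1/\varepsilon$, time in units of $1/\varepsilon^2$ and $\mu$ in units of $\varepsilon$, and put $u=\lambda v/\varepsilon$. Then $\mu=W'(\phi)/\varepsilon-\varepsilon\nabla^2\phi$ and

$$\partial_t\phi+\nabla\cdot(\phi u)=\varepsilon\nabla^2\mu,\qquad \frac{\varepsilon}{\lambda^2}\big(\partial_tu+N(u)-\eta\nabla^2u-\sigma\nabla\nabla\cdot u\big)=-\phi\nabla\mu. \tag{3}$$

We work on a square torus of area $A/\varepsilon$. Write $a^2=\varepsilon|\nabla\phi|^2/2$ and $b^2=W/\varepsilon$, with $a,b\ge0$. The energy and dissipation are

$$E=K+\int(a^2+b^2),\qquad K=\frac{\varepsilon}{2\lambda^2}\int|u|^2,$$

$$D=-\dot E=\varepsilon\int|\nabla\mu|^2+\frac{\varepsilon}{\lambda^2}\int\big(\eta|\nabla u|^2+\sigma(\nabla\cdot u)^2\big).$$

Smooth data give global smooth solutions by the usual two-dimensional estimates.

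Fix a constant $M$. For finitely many radii $R_i$, with areas $V_i=\pi R_i^2$, define

$$\theta=\frac2A\Big(M-2\sum V_i\Big),\qquad H=2\pi\kappa\sum R_i+\frac{A\theta^2}4,\qquad F_i=\frac{\partial H}{\partial V_i}=\frac\kappa{R_i}-2\theta .$$

The limiting dynamics is Wagner's interface-controlled ripening law [12],

$$\dot R_i=-F_i/r, \tag{4}$$

where a droplet is removed when its radius reaches zero.

**Theorem 1.** *Let $R_i(t)$ solve (4), and let $y_i$ be distinct points of the torus of area $A$. Consider smooth solutions of (3) such that, at $t=0$ and as $\varepsilon\to0$:*

- *$\int(\phi+1)\to M$ and $E\to H$;*
- *$\{\phi>0\}$ differs by area $o(1)$ from the discs of radii $R_i(0)$ centred at $y_i/\sqrt\varepsilon$.*

*Then, uniformly on bounded time intervals, $E(t)\to H(R(t))$, and $\{\phi>0\}$ differs by area $o(1)$ from discs of radii $R_i(t)$ centred at $(y_i+o(1))/\sqrt\varepsilon$.*

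For example, one may start with $u=0$ and tanh profiles shifted by $\varepsilon\theta/2$.

**Theorem 2.** *For any $T>1$ and $\tau>0$ there are $A$, $M$ and radii at $t=1$ for which the mean radius $\bar R$ of the surviving droplets in (4) satisfies*

$$\Big|\frac{\bar R(t)}{(\kappa t/2r)^{1/2}}-1\Big|<\tau,\qquad \Big|\frac{t^{1/2}H(t)}{H(1)}-1\Big|<\tau\qquad(1\le t\le T).$$

The law $\bar R^2=\kappa t/2r$ is unchanged on returning to the original units. Together the theorems therefore give solutions of (1) that obey it for $\varepsilon^{-2}\le t\le T\varepsilon^{-2}$, for every sufficiently small $\varepsilon$. When $\eta+\sigma=\lambda^2$ it reads $\bar R=(t/6)^{1/2}$.

We prove Theorem 1 by bounding $D$ from below in two ways, following the scheme of Sandier and Serfaty [14]. Equations (3) are not a gradient flow, and the main work is to make the errors nearly linear in the excess energy. Constants do not depend on $\varepsilon$, $t$, or the parameters $Z,\gamma,p$ below, unless they carry a subscript. Terms $o(1)$ vanish as $\varepsilon\to0$ with these parameters fixed.

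The energy bound gives

$$\int W\lesssim\varepsilon,\qquad \|u\|_2^2\lesssim K/\varepsilon,\qquad \|\nabla u\|_2^2+\|\nabla\mu\|_2^2\lesssim D/\varepsilon .$$

The layer $|\phi|<1-\gamma$ has area $O(\varepsilon/\gamma^2)$. Conservation of $\int\phi$ and the Cauchy–Schwarz inequality bound the area of $\{\phi>0\}$.

Our test functions come from (2). Let $w_Z$ be an odd cutoff interpolation between $w$ on $|z|\le Z$ and $\operatorname{sign}z$ on $|z|\ge Z+1$. Let $g_Z$ be the corresponding even truncation of $g$, normalized to have integral $r$. Define $f$ and $G$ by

$$f(\phi_0)=w_Z,\qquad G''(\phi_0)\phi_0'=g_Z/r,\qquad G=0\ \text{near }-1,$$

and put $G_*(s)=G-sG'$. Since $\partial_zG_*(\phi_0)=-\phi_0g_Z/r$ is odd, $G_*$ has compact support. Thus $f=\operatorname{sign}s$ and $G=\max(s,0)$ for $1-\gamma\le|s|<1$, with $\gamma=\gamma(Z)\to0$. We extend $f$ and $G$ by these formulas.

By exponential decay, the weights

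$$k_1=2\delta^2f'^2,\qquad k_2=\frac{(1-sf)^2}W,\qquad k_3=2G''^2,\qquad k_4=\frac{G_*^2}{\delta^2W}$$

are at most $C(1-s^2)^{-q}$ on $(-1,1)$, for some $q\in(0,2)$ and uniformly in $Z$. Substituting $s=\phi_0(z)$, and using $G_*(\phi_0)\to\delta^2w'/r$, we find as $Z\to\infty$

$$\tfrac12\int_{-1}^1(k_1+k_2)\sqrt{2W}\,ds\to r,\qquad \tfrac12\int_{-1}^1(k_3+k_4)\sqrt{2W}\,ds\to\frac1r. \tag{5}$$

For any fixed smooth $\chi$, the first equation of (3) gives

$$\frac d{dt}\int\chi G(\phi)=\int\chi\big(G_*\nabla\cdot u-\varepsilon G''\nabla\phi\cdot\nabla\mu\big)+\int\nabla\chi\cdot(Gu-\varepsilon G'\nabla\mu). \tag{6}$$

If $\chi$ is a smooth function of $\sqrt\varepsilon x$, the right side is at most $C_Z(1+\sqrt D)$ in modulus. Also $G(\phi)-1_{\phi>0}\to0$ in $L^1$ and $L^2$.

Let $\mathsf m_t$ be the image of area measure on $\{\phi>0\}$ under $x\mapsto\sqrt\varepsilon x$. Along a subsequence, $\mathsf m_t$ converges weakly, locally uniformly in $t$, to a continuous limit whose smooth moments lie in $H^1_{\rm loc}$. By Helly's theorem we may assume that $E(t)$ converges for every $t$.

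Next we describe states close to a set of droplets. For each droplet choose a cutoff $0\le\chi_i\le1$, depending on $\sqrt\varepsilon x$ and equal to one on a disc about $y_i$. The supports are disjoint discs. Put

$$V_i=\int_{\phi>0}\chi_i=\pi R_i^2,\qquad V_0=\int_{\phi>0}\Big(1-\sum\chi_i\Big),\qquad Q=E-H(V).$$

Sums over $i$, including those in $H$, exclude $V_0$. Let $P(s)$ be the length of $\{\phi=s\}$, and let $Q_s=|P(s)-2\pi\sum R_i|$. We use the following hypothesis.

**(N)** The $R_i$ lie in a fixed compact subset of $(0,\infty)$. At least half of each $V_i$ lies in a fixed smaller disc inside $\{\chi_i=1\}$. Both $V_0$ and $Q$ are below a small constant.

An additive $o(1)$ is understood in all bounds in terms of $Q$ or $Q_s$.

**Lemma 1.** *Under (N), $Q\ge-o(1)$. With $\langle\mu\rangle$ the spatial mean and $0\le\psi\le1$,*

$$K+V_0^{1/2}+|\langle\mu\rangle-\theta|+\int_{|\phi|<1-\gamma}(a-b)^2+\int_{|s|<1-\gamma}\sqrt{2W}\,Q_s\,ds\lesssim Q, \tag{7}$$

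$$\int_{|\phi|\ge1-\gamma}\psi\,(a^2+b^2)\lesssim Q+\gamma^2+\varepsilon\int\psi. \tag{8}$$

*At a regular level with $Q_s$ small, there are curves $\Gamma_i$ of length $l_i=2\pi R_i+O(Q_s)$ enclosing regions $U_i\subset\{\chi_i=1\}$ of area $V_i+O(Q_s^2)$. The other curves have total length $O(Q_s)$, and $\{\phi>s\}$ differs from $\bigcup U_i$ by area $O(Q_s^2)$.*

*Proof.* Put $\gamma_\varepsilon=\varepsilon^{1/4}$. The sets $\{\phi>s\}$ with $|s|<1-\gamma_\varepsilon$ agree up to area $o(1)$.

Suppose $P(s)$ is bounded. Then the level curves are contractible, and $\{\phi>s\}$ lies in the union of their interiors. Among the curves meeting $\operatorname{supp}\chi_i$, let $\Gamma_i$ be the longest and let $L_i$ be their total length. The isoperimetric inequality gives $(2\pi R_i)^2\le l_iL_i+o(1)$, so $2\pi R_i\le(l_i+L_i)/2+o(1)$. Hence

$$P(s)-2\pi\sum R_i\ge\tfrac12\Big(P(s)-\sum l_i\Big)-o(1).$$

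The other curves therefore have length $O(Q_s)$ and enclose area $O(Q_s^2)$. For small $Q_s$, (N) forces $U_i\subset\{\chi_i=1\}$, and the statements on curves follow. At every level, $P(s)-2\pi\sum R_i=Q_s+o(1)$.

On $|\phi|<1-\gamma_\varepsilon$, write $a^2+b^2=(a-b)^2+\sqrt{2W}|\nabla\phi|$ and apply the coarea formula, noting that $\int_{-1}^1\sqrt{2W}=\kappa$.

On $B=\{\phi\le-1+\gamma_\varepsilon\}$ we have $b^2\ge(1-\gamma_\varepsilon)(\phi+1)^2/\varepsilon$. Mass conservation gives $\int_B(\phi+1)=A\theta'/2+o(1)$, where $\theta'=\theta-4V_0/A$. Thus

$$\int_B\frac{(\phi+1)^2}\varepsilon=\frac{A\theta'^2}4+\int_B\frac{(\phi+1-\varepsilon\theta'/2)^2}\varepsilon+o(1).$$

Adding the contributions, $Q+CV_0$ bounds each of these nonnegative quantities:

- $K$ and the two integrals in (7), with $\gamma_\varepsilon$ in place of $\gamma$;
- the integral of $a^2+b^2$ over $\{\phi\ge1-\gamma_\varepsilon\}$;
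- the integrals over $B$ of $a^2$, of $b^2-(1-\gamma_\varepsilon)(\phi+1)^2/\varepsilon$, and of $(\phi+1-\varepsilon\theta'/2)^2/\varepsilon$.

Some level with $|s|\le1/2$ then has $Q_s\lesssim Q+CV_0$, so $V_0\lesssim(Q+CV_0)^2$. By smallness, $V_0\lesssim Q^2$ and $Q\ge-o(1)$. The list now gives (8), since the levels $1-\gamma\le|s|<1-\gamma_\varepsilon$ contribute $O(Q+\gamma^2)$.

Finally, $|W'(s)-2(s+1)|\lesssim W(s)$ for $s<0$, and $\int_{\phi>0}|W'|\to0$. Hence $\langle\mu\rangle=A^{-1}\int W'(\phi)=\theta'+o(1)$. ∎

The next lemma evaluates integrals across the interface. Its uniformity in $\gamma$ is what allows every value of $\delta$.

**Lemma 2.** *Assume (N), and let $0\le k,\tilde k\le C(1-s^2)^{-q}$. Let $\psi$ be bounded, with $\int_{\phi=s}\psi=\Psi+O(Q_s)$ for almost every $|s|<1-\gamma$. Then*

$$\int_{|\phi|<1-\gamma}\psi\,(ka^2+\tilde kb^2)=\frac\Psi2\int_{|s|<1-\gamma}(k+\tilde k)\sqrt{2W}\,ds+O(Q+\gamma^2)+o(1)D .$$

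*Proof.* If $D>\varepsilon^{-1/2}$, the last term absorbs everything. Assume $D\le\varepsilon^{-1/2}$.

Testing the definition of $\mu$ with a cutoff shows that its local averages on the unit scale are $O(\varepsilon^{-1/2})$. The Sobolev inequality then gives $\|\mu\|_{L^{16}}\lesssim\varepsilon^{-3/4}$ on unit discs. So the $L^4$ average of $\varepsilon\mu$ on every disc of radius $\varepsilon$ is $O(\varepsilon^{1/8})$.

In the original length unit, $\nabla^2\phi=\phi^3-\phi-\varepsilon\mu$. Multiplying by $\chi^{12}\phi^9$, with $\chi$ a cutoff, bounds $\phi$ uniformly in $L^{12}_{\rm loc}$, and hence in $C^{1,1/2}$. Limits of translates are bounded entire solutions of $\nabla^2\phi=W'(\phi)$. By Modica's theorem [15], such solutions satisfy $|\nabla\phi|^2/2\le W$. In the rescaled variables, therefore,

$$|\nabla\phi|\lesssim1/\varepsilon,\qquad a^2-b^2\le o(1)/\varepsilon .$$

The gradient bound and $\int W\lesssim\varepsilon$ show that any fixed layer $|\phi|\le1-\gamma'$ is covered by $C_{\gamma'}/\varepsilon$ squares of side $\varepsilon$. The integrals of $|\mu|$ and $(a^2-b^2)_+$ over it are thus $o(1)$.

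Let $h$ be odd, with $h=s(1-s^2)^{-q}$ on $[0,1-\gamma]$. Continue it by $(1-s^2)h'=-1$ until it vanishes, which happens before $s=1$, and by zero afterwards. Put $\omega=4sh-(1-s^2)h'$, so that $\int\omega\sqrt{2W}\,ds=0$. Multiplying $\mu$ by $(1-\phi^2)h(\phi)$, integrating, and using the coarea formula, we obtain

$$\int(1-\phi^2)h'(\phi)(b^2-a^2)+\int\omega(\phi)(a-b)^2+\int\omega\sqrt{2W}\,Q_s\,ds=o(1).$$

For $|s|<1-\gamma$,

$$(1-s^2)h'\ge c(1-s^2)^{-q},\qquad \omega=(1-s^2)^{-q}\big[(4-2q)s^2-(1-s^2)\big]\ge c(1-s^2)^{-q}-C .$$

Elsewhere $\omega\ge0$ and $|(1-s^2)h'|\le1$. With (7) and (8), this gives

$$\int_{|\phi|<1-\gamma}(1-\phi^2)^{-q}|a^2-b^2|+\int_{|s|<1-\gamma}(1-s^2)^{1-q}Q_s\,ds\lesssim Q+\gamma^2 .$$

Both $a^2$ and $b^2$ differ from $ab$ by at most $|a^2-b^2|$. One more use of the coarea formula proves the lemma. ∎

We can now establish the two bounds on the dissipation.

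**Lemma 3.** *Suppose (N) holds on $[t_1,t_2]$ for small $\varepsilon$. For smooth $c_i(t)$ and $p\ge2$, the limits of $V_i$, $E$ and $Q$ satisfy*

$$\int_{t_1}^{t_2}\sum\Big(2c_i\dot V_i-\frac{2\pi R_i}rc_i^2\Big)dt\le E(t_1)-E(t_2)+C\int_{t_1}^{t_2}Q\,dt, \tag{9}$$

$$\int_{t_1}^{t_2}\sum\Big(2c_iF_i-\frac r{2\pi R_i}c_i^2\Big)dt\le E(t_1)-E(t_2)+Cp\Big(\int_{t_1}^{t_2}Q\,dt+e^{-p}\Big). \tag{10}$$

*The constant depends on $c$ only through $\sup|c|$.*

*Proof of (9).* Multiply (6) for $\chi_i$ by $c_i$ and sum, writing $\chi=\sum c_i\chi_i$. On the torus, $D\ge\varepsilon\int|\nabla\mu|^2+\varepsilon\delta^2\int(\nabla\cdot u)^2$. So twice the first integral on the right is at most

$$D+\int\chi^2(k_3a^2+k_4b^2).$$

Lemma 2 applies with $\Psi=\sum2\pi R_ic_i^2$. The second integral is $O(\sqrt K\,Q+\sqrt{\varepsilon D})$, because $\{\phi>0\}$ meets $\operatorname{supp}\nabla\chi$ in area $O(Q^2)$. Integrate in time, let $\varepsilon\to0$, and then let $Z\to\infty$ using (5).

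*Proof of (10).* Let $Y(x)$ be $x$ times a fixed radial cutoff equal to one for $|x|\le4\max R_i$. Define the centre $x_i(t)$ and the normalization $m_i(t)$ by

$$\int(\phi+1)Y(x-x_i)\,dx=0,\qquad m_i=\int\phi\,\nabla\cdot Y(x-x_i)\,dx .$$

By Lemma 1, the first equation has a unique solution near the barycentre of $U_i$, with Jacobian close to $-2V_iI$. At every level with small $Q_s$, the centre is within $O(Q_s^2)$ of that barycentre, and $m_i=4V_i+O(Q_s^2)$. Differentiating in time gives

$$|\dot x_i|+|\dot m_i|\lesssim\|u\|_2+\varepsilon\|\nabla\mu\|_2. \tag{11}$$

Set

$$X=\sum\frac{2c_i}{m_i}Y(x-x_i),\qquad J=\nabla(\nabla^2)^{-1}\big(\phi\nabla\cdot X-\langle\phi\nabla\cdot X\rangle\big),\qquad \xi=X-f(\phi)J .$$

Then $\int\phi\nabla\cdot X=2\sum c_i$. The field $J$ is bounded, $\|J\|_2^2\lesssim\log(1/\varepsilon)$, and $\|\nabla J\|_2+\|\nabla J\|_4\lesssim1$.

The stress $\mathsf T=(a^2+b^2)I-\varepsilon\nabla\phi\otimes\nabla\phi$ has divergence $\mu\nabla\phi$. Integration by parts and (3) give

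$$\int\mathsf T:\nabla X-2\langle\mu\rangle\sum c_i=\int(\phi X-J)\cdot\nabla\mu=-\mathcal L-\mathcal I, \tag{12}$$

where

$$\mathcal L=\int(1-\phi f)J\cdot\nabla\mu+\frac\varepsilon{\lambda^2}\int\big(\eta\nabla u:\nabla\xi+\sigma\,\nabla\cdot u\,\nabla\cdot\xi\big),$$

$$\mathcal I=\frac\varepsilon{\lambda^2}\int\big(\partial_tu+N(u)\big)\cdot\xi .$$

Where $Y$ is linear, $\mathsf T:\nabla X=4c_ib^2/m_i$. The rest of the support of $X$ contains none of the curves $\Gamma_i$. By Lemmas 1 and 2, the left side of (12) equals $\sum c_iF_i+O(Q+\gamma^2)+o(1)D$.

To estimate $\mathcal L$ we need

$$\int_{\phi=s}|J|^2=\sum\frac{c_i^2}{2\pi R_i}+O(Q_s). \tag{13}$$

This is trivial unless $Q_s$ is small. In that case put $\rho=l_i/2\pi$ and

$$\mathcal C(x)=\frac1\pi\int_{U_i}\frac{x-y}{|x-y|^2}\,dy .$$

The Ahlfors–Beurling inequality [16] states that $|\mathcal C|\le(|U_i|/\pi)^{1/2}$, which is at most $\rho$. With $\bar x$ the centroid of $\Gamma_i$, Wirtinger's inequality gives $\oint|x-\bar x|^2\le\rho^2l_i$. Both $\mathcal C$ and $x-\bar x$ have flux $2|U_i|$ through $\Gamma_i$. So each of them, denoted by $\mathcal B$, satisfies

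$$\oint|\mathcal B-\rho n|^2\le\frac\rho\pi\big(l_i^2-4\pi|U_i|\big)\lesssim Q_s ,$$

where $n$ is the outward normal. Moreover $3\int_{U_i}(x-\bar x)=\oint(x-\bar x)[(x-\bar x)\cdot n-\rho]$, so $|\bar x-x_i|\lesssim Q_s^{1/2}$.

The field $\mathcal B=2\mathcal C-(x-x_i)$ therefore also has flux $2|U_i|$ and $\oint|\mathcal B-\rho n|^2\lesssim Q_s$. Expanding the square gives $\oint|\mathcal B|^2=2\pi R_i^3+O(Q_s)$.

Since $X$ is a gradient, $J+X$ is the field generated by the source $(\phi+1)\nabla\cdot X$. Near $x_i$, the function $\phi+1$ equals $2\cdot1_{U_i}$ up to two errors. One is $o(1)$ in $L^3$, and the other is bounded and supported on area $O(Q_s^2)$. Their fields are uniformly $o(1)$ and $O(Q_s)$. Other droplets and periodic images contribute $o(1)$. Thus $J=c_i\mathcal B/2V_i+O(Q_s)$ on $\Gamma_i$, which proves (13).

Split $D=D_{\rm in}+D_{\rm out}$ according to whether $|\phi|<1-\gamma$. We have $\nabla\xi=-J\otimes\nabla f(\phi)$ up to a term bounded in $L^2$. Young's inequality yields

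$$2|\mathcal L|\le D_{\rm in}+\tfrac12D_{\rm out}+\int_{\rm in}|J|^2(k_1a^2+k_2b^2)+C\int_{\rm out}|J|^2b^2+o(1). \tag{14}$$

Lemma 2 and (13) evaluate the first integral. By (8), the second is $O(Q+\gamma^2)$.

It remains to control inertia. We have

$$\mathcal I=\frac d{dt}\frac\varepsilon{\lambda^2}\int u\cdot\xi+\frac\varepsilon{\lambda^2}\int u\cdot\big[(\xi\cdot\nabla)u-(\partial_t+u\cdot\nabla)\xi\big].$$

The differentiated quantity is $O(\sqrt{\varepsilon\log(1/\varepsilon)})$. For the rest we use the Gagliardo–Nirenberg bound

$$\varepsilon\|u\|_{2p/(p-1)}^2\lesssim K^{1-1/p}(K+D)^{1/p}\qquad(p\ge3/2).$$

There are four kinds of terms.

(i) The first term is at most $C\varepsilon\int|u||\nabla u|$. Outside the layer this is bounded by $D_{\rm out}/4+CK$. The layer has area $C_Z\varepsilon$, so Hölder's inequality with $\|u\|_4$ bounds its contribution by $C_Z\varepsilon^{1/4}(1+D)$.

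(ii) We have $(\partial_t+u\cdot\nabla)f(\phi)=f'(\phi)(\varepsilon\nabla^2\mu-\phi\nabla\cdot u)$. The second part is supported in the layer and is treated as in (i). After integration by parts, the first contributes at most

$$C_Z\varepsilon^2\big(\|\nabla u\|_2+\|u\|_4+\|u\|_6\|\nabla\phi\|_3\big)\|\nabla\mu\|_2 .$$

Testing the definition of $\mu$ with $\nabla^2\phi$ and using $W''\ge-1$ gives $\|\nabla^2\phi\|_2^2\lesssim\varepsilon^{-3}(1+\sqrt D)$. By interpolation, $\|\nabla\phi\|_3\lesssim\varepsilon^{-5/6}(1+D)^{1/12}$. The contribution is thus at most $C_Z\varepsilon^{1/6}(1+D)$.

(iii) Consider $\partial_tX$ and $\partial_tJ$. The parts containing $\dot c_i$ contribute $o(1)$. Each source $\phi\nabla\cdot Y(x-x_i)/m_i$ has integral one, so its time derivative has zero mean and bounded support. By (3) and (11), the field of that derivative has $L^2$ norm at most

$$C\big(\|u\|_2+\varepsilon^{1/4}\|u\|_4+\varepsilon\|\nabla\mu\|_2\big).$$

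Here we used $\|(|\phi|-1)_+\|_4\lesssim\varepsilon^{1/4}$. These terms contribute $CK+o(1)(1+D)$.

(iv) The remaining term is at most $C\varepsilon\int|u|^2(|\nabla X|+|\nabla J|)$. Split $\phi$ into a part bounded by one and a part of $L^2$ norm $O(\sqrt\varepsilon)$. The second contributes $o(1)(1+D)$. For the first, the Calderón–Zygmund inequality bounds its share of $\nabla J$ in $L^p$ by $Cp$. This gives

$$CpK^{1-1/p}(K+D)^{1/p}\lesssim p\,(K+e^{-p}D).$$

Insert these estimates and (14) into twice (12). The coefficients of $D_{\rm in}$ and $D_{\rm out}$ each add up to one, and $K\lesssim Q$. Integrating in time, then letting $\varepsilon\to0$ and $Z\to\infty$, proves (10). ∎

*Proof of Theorem 1.* Suppose that, up to time $t_0$, the subsequential limits satisfy $\mathsf m_t=\sum\pi R_i(t)^2\delta_{y_i}$, with $R$ solving (4). Suppose also that $E(t_0)\le H(R(t_0))$. This holds for $t_0=0$.

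Use cutoffs only for the droplets alive at $t_0$. Continuity of $\mathsf m_t$ and monotonicity of $E$ give (N) on a short interval after $t_0$. Lemma 1 gives $Q\ge0$ there, and so $Q(t_0)=0$.

By uniform approximation, take $c_i=-F_i$ in (9) and $c_i=2\pi R_iF_i/r$ in (10). Adding the two, and using $\dot H=\sum F_i\dot V_i$, gives

$$Q(t)\le Cp\Big(\int_{t_0}^tQ\,dt'+e^{-p}\Big).$$

Gronwall's inequality yields $Q(t)\le Cp\,e^{-p+Cp(t-t_0)}$. Letting $p\to\infty$ shows that $Q=0$ for $t-t_0<1/C$.

On this interval the error terms vanish, and (9) extends to $c\in L^2$. Take $c_i=r\dot V_i/2\pi R_i$ in (9), keep the previous choice in (10), and add. Since $E=H$,

$$\int\sum\frac r{2\pi R_i}\Big(\dot V_i+\frac{2\pi R_i}rF_i\Big)^2dt\le0 .$$

This is (4). Also $V_0=0$ by (7). By (11), $\sqrt\varepsilon\,|\dot x_i|\lesssim\sqrt K+\varepsilon\sqrt D$, which tends to zero in $L^1(dt)$. Hence the limit of $\mathsf m_t$ stays at the points $y_i$.

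The supposition thus extends beyond $t_0$. It also passes to limits of increasing times, by the same continuity and monotonicity. It therefore holds for all times, including extinction times. The limit is unique, so the whole family converges.

The energies converge uniformly because they are monotone with a continuous limit. Lemma 1 and Bonnesen's inequality show that each $U_i$ differs from a disc by area $O(Q^{1/2})$. Counting nearly extinct droplets in $V_0$ makes this statement uniform in time. ∎

*Proof of Theorem 2.* Put $c=\kappa/2r$ and prescribe $\theta_*(t)=\kappa/(2\sqrt{ct})$. The solution of (4) that vanishes at time $s$ is $R=\sqrt{ct}\,\mathcal R(t/s)$, where

$$\zeta\mathcal R'(\zeta)=-\frac{(\mathcal R-2)^2}{2\mathcal R},\qquad \mathcal R(1)=0,\qquad \mathcal R(0^+)=2 .$$

This is Hillert's similarity solution [13]. Multiplying by $\mathcal R$ and integrating gives $\int_0^1\mathcal R\,d\zeta=1$.

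Distribute the extinction times on $s>1$ with density $s^{-2}-\nu s^{-5/2}$, where $\nu>0$ is small. At time $t\ge1$, the sum of any quantity $\Phi(t/s)$ over the survivors is

$$t^{-1}\int_0^1\Phi(\zeta)\big(1-\nu\sqrt{\zeta/t}\big)\,d\zeta .$$

The total droplet area is therefore $\pi c(I_0-\nu I_1t^{-1/2})$, with $I_0=\int_0^1\mathcal R^2$ and $I_1=\int_0^1\mathcal R^2\zeta^{1/2}$. The choice

$$M=2\pi cI_0,\qquad A=8\pi c^{3/2}\nu I_1/\kappa$$

makes $\theta=\theta_*$ exactly. This continuum solution has $\bar R=\sqrt{ct}\,(1+O(\nu))$ and $H=2\pi\kappa\sqrt{c/t}\,(1+O(\nu))$.

Now multiply $A$ and $M$ by a large number $n$, and approximate the initial distribution by finitely many droplets of weight $1/n$. Since $H$ decreases, $\theta$ and the radii are bounded on $[1,T]$, uniformly in $n$. Compare two trajectories driven by $\theta$ and $\theta_*$. Until both have vanished,

$$\frac d{dt}|V-V_*|\le\frac{C|V-V_*|}{\max(R,R_*)}+C|\theta-\theta_*| .$$

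Integrating (4) bounds $\int dt/R$ over a lifetime. Hence

$$|V-V_*|(t)\lesssim|V-V_*|(1)+\int_1^t|\theta-\theta_*| .$$

Conversely, $|\theta-\theta_*|$ is bounded by a constant times the average of $|V-V_*|$ over paired droplets, plus a discretization error. Gronwall's inequality gives uniform convergence as $n\to\infty$. Extinction times converge too, because $\dot V$ is bounded above by a negative constant for small positive $V$. So $\bar R$ and $H/n$ converge uniformly. Choosing $\nu$ small and then $n$ large completes the proof. ∎

We now compare these results with earlier work. Equation (4) and its similarity solutions are classical [12,13]. Stability estimates of the kind just used, and the dependence of the amplitude on the initial size distribution, are due to Niethammer and Pego [17]. Mean-field ripening laws have been derived from sharp-interface diffusion models [18], and flow-driven evaporation of a one-component drop has been studied asymptotically by Benilov [19]. The contributions here are the resistance (2) and the proof that the full hydrodynamic equations (1) obey (4).

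For off-critical quenches of this model, Wu *et al.* [10] measured $\alpha=0.46\pm0.02$ above a threshold coupling, and $1/3$ below it. Both observations are consistent with an asymptotic exponent $1/2$ and a crossover length $r\simeq2\sqrt{\eta+\sigma}/\lambda$ that diverges at weak coupling. In the lattice Boltzmann fluid of [6], which has a separate continuity equation for the density, circular domains coarsen with exponent $1/3$. The new regime relies on the absence of such an equation in (1), and we do not claim it for incompressible mixtures.

The same mechanism may contribute to the noise-free exponent $1/2$ found for critical quenches in [3], but we have not proved this. Our theorems concern well-prepared droplets in two dimensions, at an area fraction of order $\varepsilon$. They do not establish the viscous or inertial laws for interconnected patterns.

In summary, the classification into diffusive, viscous and inertial growth is incomplete for the Farrell–Valls model. For every choice of transport coefficients, large dilute droplets follow an interface-controlled ripening law. It yields solutions with $\bar R=(\kappa t/2r)^{1/2}$, to any given accuracy and over any given number of decades, without thermal noise.

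---

[1] A. J. Bray, Adv. Phys. **43**, 357 (1994).

[2] E. D. Siggia, Phys. Rev. A **20**, 595 (1979); H. Furukawa, Phys. Rev. A **31**, 1103 (1985).

[3] T. Lookman, Y. Wu, F. J. Alexander and S. Chen, Phys. Rev. E **53**, 5513 (1996); arXiv:cond-mat/9510073.

[4] J. E. Farrell and O. T. Valls, Phys. Rev. B **40**, 7027 (1989).

[5] V. M. Kendon, J.-C. Desplat, P. Bladon and M. E. Cates, Phys. Rev. Lett. **83**, 576 (1999).

[6] A. J. Wagner and J. M. Yeomans, Phys. Rev. Lett. **80**, 1429 (1998).

[7] A. J. Wagner and M. E. Cates, Europhys. Lett. **56**, 556 (2001).

[8] R. V. Kohn and F. Otto, Commun. Math. Phys. **229**, 375 (2002).

[9] Y. Brenier, F. Otto and C. Seis, SIAM J. Math. Anal. **43**, 114 (2011); F. Otto, C. Seis and D. Slepčev, Commun. Math. Sci. **11**, 441 (2013).

[10] Y. Wu, F. J. Alexander, T. Lookman and S. Chen, Phys. Rev. Lett. **74**, 3852 (1995).

[11] M. San Miguel, M. Grant and J. D. Gunton, Phys. Rev. A **31**, 1001 (1985).

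[12] C. Wagner, Z. Elektrochem. **65**, 581 (1961).

[13] M. Hillert, Acta Metall. **13**, 227 (1965).

[14] E. Sandier and S. Serfaty, Commun. Pure Appl. Math. **57**, 1627 (2004).

[15] L. Modica, Commun. Pure Appl. Math. **38**, 679 (1985).

[16] L. Ahlfors and A. Beurling, Acta Math. **83**, 101 (1950).

[17] B. Niethammer and R. L. Pego, J. Stat. Phys. **95**, 867 (1999); SIAM J. Math. Anal. **31**, 467 (2000).

[18] B. Niethammer, Arch. Ration. Mech. Anal. **147**, 119 (1999).

[19] E. S. Benilov, arXiv:2109.01459.
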